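\documentclass[preprint,fleqn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Homoclinic bifurcations and chaotic spiking of ultrasound in a
magnetoacoustic resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude equations of a parametric magnetostrictive source of ultrasound,
whose homoclinic bifurcations were known from numerical integration, are
treated analytically. A saddle--loop bifurcation of a stable cycle is proved to
exist for every ratio $\gamma$ of acoustic to electric losses. For weak
magnetic nonlinearity and $1/2<\gamma<1$, a pair of large homoclinic loops is
located by an explicit formula. Above the corresponding pump the autonomous
system has a chaotic invariant set, made of spike trains whose phases, $0$ or
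$\pi$, follow any prescribed sequence. Trains of bursts extend the proof of
chaos to $0.392<\gamma<1$, $\gamma\neq1/2$.
\end{abstract}

\maketitle

\section{Introduction}

An alternating magnetic field modulates the sound velocity of a
magnetostrictive solid, and can in this way excite ultrasound at half its own
frequency. The effect underlies acoustic phase conjugation \cite{Brysev98}, and
in a resonator it leads to bistability \cite{Fetisov06}. As in parametric
oscillators of mechanical \cite{Kenig11} and optical \cite{Trinchao26} type,
one would like to know which time--dependent regimes a constant pump can
sustain, and for which parameters.

Amplitude equations for the resonator were proposed by Streltsov
\cite{Streltsov97} and corrected by S\'anchez--Morcillo \emph{et al.}
\cite{SM05}. The latter authors obtained the Hopf condition and found
numerically, for a loss ratio $\gamma=0.1$ and a nonlinearity $\eta=0.7$, a
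saddle--loop bifurcation at which the firing rate of the ultrasonic spikes goes
to zero. The most complete study known to us is the sequel \cite{SM06}. There,
homoclinic, heteroclinic and gluing curves were computed for $\gamma=0.1$ and
excitability was demonstrated, again numerically. Bursting, periodic or
chaotic, was obtained by modulating the pump from outside. We know of no proof
that the model has a homoclinic orbit, no formula for its position, and no
report of chaos or bursting at constant pump.

In this paper these three gaps are filled. First, a saddle--loop bifurcation of
a stable cycle is shown to exist for \emph{every} $\gamma>0$, at the pump given
by Eq.~(\ref{Pc}). Second, for small $\eta$, homoclinic loops of large
amplitude are found at the pump given by Eqs.~(\ref{root1}) and (\ref{Ph}).
Third, over a range of pumps of length proportional to $1/\eta$, the
unmodulated resonator is proved to have a chaotic set of spike trains, or of
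burst trains, whose timing is given by Eq.~(\ref{law}).

The tools come from earlier work. The first result rests on the
Bogdanov--Takens theorem \cite{Kuznetsov}. The other two use a nearly
integrable limit, as Robbins did for the Lorenz equations \cite{Robbins79},
together with Fenichel's theory \cite{Fenichel79,Jones95} and the Melnikov
method for orbits that alternate slow drifts and fast pulses \cite{KW92,KK96}.
The idea of adding the Melnikov integrals of consecutive pulses is taken from
Ref.~\cite{CKT98}. The scenario is analogous to the homoclinic explosion of the
Lorenz model \cite{KY79,Sparrow82}. The usual form of that theory is local in
the parameters and assumes a simple leading stable eigenvalue, whereas here
this eigenvalue is double. We therefore give a direct fixed point argument, in
the spirit of covering relations \cite{ZG04}. No numerical integration is used.

\section{The model}

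The system is a magnetostrictive rod placed inside the coil of a driven $RLC$
circuit. The normalized complex amplitudes $X$ of the charge and $Y$ of the
ultrasound obey \cite{SM05}
\begin{equation}
\frac{dX}{d\tau}=\PP-X+Y^{2}+i\eta|Y|^{2}X,\qquad
\frac{dY}{d\tau}=-\gamma\,(Y-XY^{*}).  \label{model}
\end{equation}
Here $\PP>0$ is the pump, $\gamma>0$ is the ratio of the acoustic to the
electric decay rate, and $\eta>0$ measures the magnetic nonlinearity. The
equations are invariant under $Y\to-Y$, a shift of the acoustic phase by $\pi$.

From Sec.~\ref{sec:spikes} on, $\eta$ is small and we use the variables
\begin{equation}
x=\eta X,\quad y=\eta Y,\quad t=\tau/\eta,\quad R=\eta\PP,\quad \eps=\eta ,
\end{equation}
in which Eqs.~(\ref{model}) become, without approximation,
\begin{equation}
\dot x=y^{2}+i|y|^{2}x+\eps(R-x),\qquad \dot y=\gamma\,(xy^{*}-\eps y).
\label{scaled}
\end{equation}
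The silent plane $y=0$ is invariant, and on it $x$ relaxes to $R$ along
straight lines. Away from this plane the motion is controlled by the quantity
\begin{equation}
K=\frac{|y|^{4}}{4\gamma}-\im\,(xy^{*2}).
\end{equation}
Indeed, writing $J=|y|^2$ and $V=xy^{*2}$, Eqs.~(\ref{scaled}) give
$\dot J=2\gamma(\re V-\eps J)$ and
$\im\dot V=J\re V-\eps R\im y^{2}-\eps(1+2\gamma)\im V$. Hence
\begin{equation}
\dot K=\eps G,\qquad
G=R\im y^{2}+\frac{1-2\gamma}{4\gamma}J^{2}-(1+2\gamma)K.  \label{Kdot}
\end{equation}
Thus $K$ is conserved when $\eps=0$. Note also that $G=O(|y|^{2})$ on bounded
sets.

\section{Stationary solutions and the saddle--loop bifurcation}
\label{sec:BT}

Besides the trivial state $X=\PP$, $Y=0$, Eqs.~(\ref{model}) have the
stationary solutions $X=e^{i\theta}$, $Y^{2}=Ie^{i\theta}$, where
$\PP e^{-i\theta}=1-I-i\eta I$. We label them by $I$ and $\eta$, the pump being
\begin{equation}
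\PP^{2}=\PP_b^{2}+\frac{(I-I_b)^{2}}{I_b},\qquad
I_b=\frac{1}{1+\eta^{2}},\qquad \PP_b^{2}=1-I_b .  \label{branch}
\end{equation}
Their characteristic polynomial is
$\lambda^{4}+c_1\lambda^{3}+c_2\lambda^{2}+c_3\lambda+c_4$, with \cite{SM05}
\begin{align}
c_1&=2(1+\gamma), & c_2&=1+4\gamma(1-I)+\eta^{2}I^{2},\notag\\
c_3&=2\gamma\left[1-2(1+\gamma)I+2\eta^{2}I^{2}\right], &
c_4&=4\gamma^{2}I\,(I/I_b-1).
\end{align}
At the turning point $I=I_b$ we have $\eta^2I=1-I$, so that $c_4=0$,
$c_3=2\gamma(1-2\gamma I-2I^{2})$ and $c_2=1+(1-I)(4\gamma+I)>0$. For each
$\gamma$ there is therefore exactly one point with a double zero eigenvalue,
\begin{equation}
I_*=\frac{\sqrt{\gamma^{2}+2}-\gamma}{2},\qquad
\eta_*^{2}=\gamma-1+\sqrt{\gamma^{2}+2},\qquad \PP_*^{2}=1-I_* .  \label{BT}
\end{equation}
The other two eigenvalues solve $\lambda^{2}+c_1\lambda+c_2=0$ and have
negative real parts. The nearby dynamics thus reduces to an attracting
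two--dimensional center manifold.

Let Tr and Det be the trace and determinant of the reduced Jacobian at a
stationary solution. Factoring the polynomial into two quadratics gives
$\mathrm{Det}=c_4/c_2$ and $\mathrm{Tr}=-c_3/c_2+c_1c_4/c_2^{2}$, to first
order in the distance to the point (\ref{BT}). At that point
$\partial_Ic_4=4\gamma^{2}$ and
$\partial_Ic_3=-2\gamma(1-2I_*+2I_*^{2})/I_*$, while along the line of turning
points $dc_3/d\eta=8\gamma\eta_*I_*^{2}(\gamma+2I_*)$. To first order, then,
\begin{equation}
\mathrm{Det}=\frac{4\gamma^{2}}{c_2}(I-I_b),\qquad
\mathrm{Tr}=\frac{2\gamma N}{I_*c_2}\left[I-I_b-\kappa(\eta-\eta_*)\right],
\label{trdet}
\end{equation}
where $c_2$ is evaluated at (\ref{BT}) and
\begin{equation}
N=I_*^{2}+(1-I_*)^{2}+\frac{2\gamma I_*c_1}{c_2}>0,\qquad
\kappa=\frac{4\eta_*I_*^{3}(\gamma+2I_*)}{N}>0 .
\end{equation}

Equations (\ref{trdet}) also determine the nonlinear terms that matter. Since
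$\partial_I\mathrm{Det}\neq0$, the reduced Jacobian at (\ref{BT}) is not the
zero matrix, so it is a Jordan block. Its null vector is tangent to the branch
(\ref{branch}), along which $I$ varies. Consequently $I=|Y|^2$ and
$I'=dI/d\tau$ are coordinates on the center manifold, and the motion there has
the form $I''=F(I,I';\PP,\eta)$, with $\mathrm{Det}=-F_I$ and
$\mathrm{Tr}=F_{I'}$. Because $\partial\PP/\partial I=0$ at the turning point,
differentiation along the branch yields
\begin{equation}
F_{II}=-\frac{4\gamma^{2}}{c_2}<0,\qquad F_{II'}=\frac{2\gamma N}{I_*c_2}>0 .
\label{signs}
\end{equation}
Differentiating $F=0$ twice along the branch gives
$F_{II}+F_{\PP}\,\partial^{2}\PP/\partial I^{2}=0$, so $F_{\PP}\neq0$. By
Eqs.~(\ref{trdet}), Tr and Det are local coordinates on the surface of
stationary solutions. The map
$(I,I',\PP,\eta)\mapsto(I',F,\mathrm{Tr},\mathrm{Det})$ is therefore regular.

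The Bogdanov--Takens theorem (Ref.~\cite{Kuznetsov}, Sec.~8.4) states that,
when this map is regular and $F_{II}F_{II'}<0$, smooth changes of variables and
parameters that keep the direction of time lead to
$\zeta''=b_1+b_2\zeta+\zeta^{2}-\zeta\zeta'$ plus cubic terms. Up to
$o(b_2^{2})$, this equation has a turning point at $b_1=b_2^{2}/4$ and, for
$b_2<0$, a supercritical Hopf bifurcation at $b_1=0$ and a nondegenerate
saddle--loop bifurcation at $b_1=-6b_2^{2}/25$. Between the last two it has a
unique small cycle, which is stable. The distances of the loop and of the Hopf
point from the turning point are thus in the limiting ratio $49/25$. By
Eqs.~(\ref{trdet}) the Hopf point lies at $I-I_b\simeq\kappa(\eta-\eta_*)>0$,
and Eq.~(\ref{branch}) converts this into a pump value. We have proved the
following.

\medskip\noindent\textbf{Result 1.} \emph{For every $\gamma>0$, and every
$\eta>\eta_*$ close enough to $\eta_*$, Eqs.~(\ref{model}) have a stable limit
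cycle for $\PP_H<\PP<\PP_c$, where}
\begin{equation}
\PP_H-\PP_b\simeq\frac{\kappa^{2}(\eta-\eta_*)^{2}}{2I_*\PP_*},\qquad
\PP_c-\PP_b\simeq\frac{49\,\kappa^{2}(\eta-\eta_*)^{2}}{50\,I_*\PP_*},
\label{Pc}
\end{equation}
\emph{with relative errors that vanish as $\eta\to\eta_*$. At $\PP=\PP_c$ the
cycle becomes a homoclinic loop of the saddle on the lower branch.}
\medskip

The loop is nondegenerate and attracting, so the period obeys the usual law
$T=-\lambda^{-1}\ln(\PP_c-\PP)+O(1)$, where $\lambda$ is the unstable
eigenvalue of the saddle \cite{Gaspard90}. Stable pulsing of arbitrarily low
frequency is therefore possible whatever the losses. For $\gamma=0.1$,
Eq.~(\ref{BT}) gives $\eta_*\approx0.720$ and $\PP_*\approx0.584$. These pulses
have small amplitude, and we turn now to large ones.

\section{Spikes and bursts for weak magnetic nonlinearity}
\label{sec:spikes}

Set $\eps=0$ in Eqs.~(\ref{scaled}) and write $y=\sqrt J\,e^{i\theta/2}$,
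$x=Ze^{i\theta}$. Then
\begin{equation}
\dot J=2\gamma J\re Z,\qquad \dot\theta=2\gamma\im Z,\qquad
\dot Z=J+i(J-\dot\theta)Z .
\end{equation}
Every point $x=z=re^{i\varphi}\neq0$ of the silent plane is now an equilibrium,
with transverse eigenvalues $\pm\gamma r$. Its unstable manifold starts with
$\theta=\varphi$, $Z=r$, and lies on $K=0$, where $J=4\gamma\im Z$. It follows
that $\dot\theta=J/2$ and $dZ/d\theta=2+iZ$. With $\chi=\theta-\varphi$,
\begin{equation}
Z=2i+(r-2i)e^{i\chi},\qquad J=4\gamma\,(2+r\sin\chi-2\cos\chi).  \label{spike}
\end{equation}
The intensity rises to $4\gamma(2+\sqrt{r^{2}+4})$ and returns to zero, as
$t\to\infty$, at $\chi=\pi+\beta$, where $Z=-r$ and
\begin{equation}
\beta=2\arctan(2/r).
\end{equation}
We call this orbit a spike. It comes in two copies, $\pm y$, and both lead from
$z$ to the point $Sz=ze^{i\beta}$ of the silent plane.

The integral of $G$ along a spike is elementary, because $dt=2\,d\theta/J$.
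Using $r\cos\beta+2\sin\beta=r$ and $r\sin(\beta/2)=2\cos(\beta/2)$ we find
\begin{align}
\int\im y^{2}\,dt&=2\left[\cos\varphi+\cos(\varphi+\beta)\right]=\im(Sz-z),
\notag\\
\int\frac{J^{2}}{4\gamma}\,dt&=4(\pi+\beta+r)\equiv f(r).
\end{align}
The sum of $\int G\,dt$ over the $j$ spikes that lead from $z$ to $S^jz$ is
therefore
\begin{equation}
M_j(z)=R\im(S^{j}z-z)-j(2\gamma-1)f(r).  \label{M}
\end{equation}

Our solutions will be built around a closed circuit. It consists of $n$ spikes
that leave $K$ unchanged to first order, followed by a drift towards $R$ that
restores the starting point:
\begin{equation}
M_n(z)=0,\qquad z-R=q\,(S^{n}z-R),\qquad 0\le q<1 .  \label{circuit}
\end{equation}
To solve these equations we use as coordinates the total rotation
$\Theta=n\beta$ and the mean angle $\psi=\varphi+\Theta/2$. Then
$r=2\cot(\Theta/2n)$ and
\begin{equation}
z=e^{i\psi}(\ell-id),\quad S^{n}z=e^{i\psi}(\ell+id),\quad
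\ell=r\cos\frac{\Theta}{2},\quad d=r\sin\frac{\Theta}{2},  \label{ld}
\end{equation}
so that $M_n=2d\,(R\cos\psi-g)$, with $g=n(2\gamma-1)f/(2d)$. For $R\ge r$ the
second of Eqs.~(\ref{circuit}) is solved by
\begin{equation}
R\cos\psi=\ell,\qquad R\sin\psi=w\equiv\sqrt{R^{2}-\ell^{2}},\qquad
q=\frac{w-d}{w+d}=\frac{R^{2}-r^{2}}{(w+d)^{2}} .  \label{q}
\end{equation}
The first one then reads $\ell=g$, a condition from which the pump has dropped
out:
\begin{equation}
\Phi_n(\Theta)\equiv\frac{r^{2}\sin\Theta}{nf(r)}=2\gamma-1 .  \label{rootn}
\end{equation}

Let $\Theta_0\approx4.493$ be the position of the first minimum of
$\sin\Theta/\Theta$, whose value there is $\cos\Theta_0$. We call a root of
Eq.~(\ref{rootn}) \emph{regular} if $0<\Theta<\Theta_0$, $\Theta\neq\pi$,
$\Phi_n'<0$ and $\ell'<0$. In this section primes denote $d/d\Theta$. For
$n=1$, Eq.~(\ref{rootn}) is
\begin{equation}
2\gamma-1=\frac{r^{2}}{r^{2}+4}\;\frac{r}{r+\pi+2\arctan(2/r)} .  \label{root1}
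\end{equation}
Both factors increase from $0$ to $1$ with positive derivative in $r$. The same
monotonicity holds for $\ell=r^{2}/\sqrt{r^{2}+4}$, while $\Theta=\beta<\pi$
decreases with $r$. Hence for $1/2<\gamma<1$ there is exactly one root, and it
is regular.

As $n\to\infty$ we have $r/n\to4/\Theta$, so that
$\Phi_n\to\sin\Theta/\Theta$ and $\ell/n\to4\cos(\Theta/2)/\Theta$. The
convergence holds with first derivatives on compact subsets of $(0,\Theta_0)$.
Both limits have negative derivative there (for the second one, because
$\Theta_0<3\pi/2$). A regular root therefore exists for all large $n$ whenever
\begin{equation}
\gamma_0<\gamma<1,\quad\gamma\neq\tfrac12,\qquad
\gamma_0=\tfrac12(1+\cos\Theta_0)\approx0.3914 .  \label{range}
\end{equation}

For $R\ge r$, that is $w\ge d$, the circuit of a regular root has three
properties.

(a) The segment from $S^{n}z$ to $R$ avoids the origin, since it lies on a line
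at distance $|\ell|\neq0$ from it.

(b) $M_j(z)>0$ for $0<j<n$. Indeed, with $\chi_j=j\beta-\Theta/2$ and $M_n=0$,
Eq.~(\ref{M}) gives
\begin{equation}
M_j=rw\left(\cos\chi_j-\cos\frac\Theta2\right)
+r\ell\left(\sin\chi_j-\frac{2\chi_j}{\Theta}\sin\frac\Theta2\right).
\end{equation}
This increases with $w$. At $w=d$ it equals
$r^{2}[\sin j\beta-(j/n)\sin\Theta]$, which is positive because
$\sin\Theta/\Theta$ decreases on $(0,\Theta_0)$.

(c) The curve $M_n=0$ is transverse to the segment, and one turn of the circuit
contracts displacements along this curve. To see this, note that
$\delta M_n=-2d\,(w\,\delta\psi+g'\delta\Theta)$. By Eq.~(\ref{ld}), the
components of $\delta z$ and $\delta(S^{n}z)$ along the normal $e^{i\psi}$ to
the segment are $\ell'\delta\Theta\pm d\,\delta\psi$. When $\delta M_n=0$ they
become $(w\ell'\mp dg')\,\delta\Theta/w$. The drift multiplies the second one
by $q$, so that after one turn the normal displacement is multiplied by
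\begin{equation}
\mu=B_-/B_+,\qquad B_\pm=(w\pm d)(w\ell'\mp dg').
\end{equation}
At a regular root $\ell'-g'=nf\Phi_n'/(2d)<0$, and thus
\begin{align}
B_+-B_-&=2wd\,(\ell'-g')<0,\notag\\
B_++B_-&=2(w^{2}-d^{2})\ell'+2d^{2}(\ell'-g')<0 .
\end{align}
Hence $B_+\neq0$, which is the transversality, and $|\mu|<1$.

\section{Homoclinic bifurcations of the trivial state}
\label{sec:hom}

We now fix a regular root and take $\eps>0$ small. By compactness it is enough
to work with $R$ in a small interval around an arbitrary value $R_0\ge r$. All
estimates are uniform in $R$, and $o(1)$ refers to $\eps\to0$. Smooth means of
class $C^{p}$, with $p$ finite and as large as needed.

Let $D$ be a compact convex neighborhood of the segment in (a) that excludes
the origin. Over $D$ the silent plane is normally hyperbolic at $\eps=0$. By
Fenichel's theorem it has local stable and unstable manifolds, invariantly
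foliated by fibers that depend smoothly on the base point, on $\eps$ and on $R$
\cite{Fenichel79,Jones95}. Straightening the manifolds and their fibers gives
coordinates $z\in D$ and $u,v\in\mathbb{R}$ in which the silent plane is
$u=v=0$, with $z=x$ on it, and
\begin{equation}
\dot u=\lambda_+u,\qquad \dot v=-\lambda_-v,\qquad
\dot z=\eps(R-z)+O(uv).  \label{fenichel}
\end{equation}
The rates $\lambda_\pm$ are smooth functions, bounded between two constants
$0<\lambda_0<\lambda_1$. The construction can be made symmetric, so that
$y\to-y$ becomes $(u,v)\to(-u,-v)$. Similar coordinates exist near each of the
intermediate points $S^{j}z$. We fix a small $\rho$, and call $|v|=\rho$ the
entry section and $|u|=\rho$ the exit section.

Consider an orbit that enters at $(\hat z,U,\pm\rho)$, with $U\neq0$ small. It
exits with $u=\rho\sgn U$ after a time $\bar t$, where
\begin{equation}
\lambda_1^{-1}\ln(\rho/|U|)\le\bar t\le\lambda_0^{-1}\ln(\rho/|U|).
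\label{time}
\end{equation}
Meanwhile $|u|\le\rho e^{-\lambda_0(\bar t-t)}$ and
$|v|\le\rho e^{-\lambda_0t}$, so that $|uv|\le\rho^{2}e^{-\lambda_0\bar t}$.
Integration of the last of Eqs.~(\ref{fenichel}) gives the exit values
\begin{equation}
\tilde z-R=e^{-\eps\bar t}\left[\hat z-R
+O\!\left(\bar t\,e^{-(\lambda_0-\eps)\bar t}\right)\right],\qquad
|\tilde v|,\,|U|\le\rho e^{-\lambda_0\bar t}.  \label{local}
\end{equation}
The same bound on $uv$, applied up to any earlier time, keeps $z$ within
$O(\rho^{2})$ of the straight drift. For small $\rho$ the orbit therefore
cannot leave the coordinate patch before it exits.

Next we follow an orbit that starts at an exit point $(z,\rho,v)$, with
$|v|\le\eps^{2}$ and $z$ near the solution of Eqs.~(\ref{circuit}). We claim
that after $n$ spikes it reaches an entry point $(\hat z,U,\pm\rho)$, which
depends continuously on $(z,v,R)$ and satisfies
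\begin{equation}
\hat z=S^{n}z+o(1),\qquad U=\eps\left[a(z)M_n(z)+o(1)\right],  \label{global}
\end{equation}
where $a$ is smooth and does not vanish.

To prove this, observe that $K(z,u,0)$ vanishes when $u=0$ and also when
$\eps=0$. Thus $K(z,u,0)=\eps K_1(z,u)+O(\eps^{2})$ with $K_1(z,0)=0$, and
Eq.~(\ref{Kdot}) gives $\lambda_+u\,\partial_uK_1=G$ at $\eps=0$. The same
reasoning applies on $u=0$. Hence
\begin{equation}
K(z,\pm\rho,0)=\eps\int_{-\infty}^{0}G\,dt+O(\eps^{2}),\qquad
K(z,0,\pm\rho)=-\eps\int_{0}^{\infty}G\,dt+O(\eps^{2}),  \label{tails}
\end{equation}
where the integrals follow the $\eps=0$ orbits through these points. Define
$\Delta=K(z,u,v)-K(z,u,0)$ on exit sections and $\Delta=K(z,u,v)-K(z,0,v)$ on
entry sections. At the start $\Delta=O(v)=o(\eps)$.

The flight from an exit point with $v=o(1)$ to the next entry takes a bounded
time and converges to a spike. By Eqs.~(\ref{Kdot}) and (\ref{tails}) it
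increases $\Delta$ by $\eps[M_1+o(1)]$, with $M_1$ evaluated at the origin of
that spike. On the entry section $\Delta=u\,[\partial_uK+o(1)]$. Here
$\partial_uK\neq0$, because at $\eps=0$ the function $K$ vanishes on $u=0$,
while its gradient is nonzero wherever $y\neq0$.

Suppose that $\Delta=\eps[M_j(z)+o(1)]$ at the $j$th entry, with $j<n$. By (b),
$|u|$ is then of exact order $\eps$, and Eq.~(\ref{time}) gives
$\bar t\to\infty$ and $\eps\bar t\to0$. By Eq.~(\ref{local}) the orbit exits at
$S^{j}z+o(1)$ with $v=o(1)$. During the passage
$|G|\le C(e^{-2\lambda_0t}+e^{-2\lambda_0(\bar t-t)})$. By dominated
convergence, $\int G\,dt$ tends to the sum of the two integrals in
Eqs.~(\ref{tails}), so $\Delta$ changes only by $o(\eps)$. Induction on $j$
proves Eq.~(\ref{global}), with $1/a=\partial_uK$ at the last entry.

For $n=1$ there is no intermediate passage. The map is then smooth in $\eps$ as
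well, and $U$ vanishes when $v=\eps=0$. In this case
\begin{equation}
\hat z=S_\eps(z)+O(v),\qquad U=\eps\,m_\eps(z)+O(v),  \label{global1}
\end{equation}
with $S_\eps$ and $m_\eps$ smooth in $(z,R,\eps)$, $S_0=S$ and $m_0=aM_1$.

The unstable manifold of the trivial state passes through $(R,\rho,0)$, and by
Eqs.~(\ref{fenichel}) every entry point with $U=0$ tends to the trivial state.
Take $R_0=r$. At $z=R$ we have $M_n=nf\,[\Phi_n-(2\gamma-1)]$, which changes
sign as $R$ crosses $r$. By Eq.~(\ref{global}) and continuity, $U$ vanishes at
some $R=r+o(1)$. This gives a homoclinic orbit, and the symmetry gives a second
one.

For $n=1$ more can be said. Consider the perturbed circuit equations
\begin{equation}
m_\eps(z)=0,\qquad z-R=q\,[S_\eps(z)-R].  \label{circuiteps}
\end{equation}
At $\eps=0$ their linearization in $(z,q)$ is invertible. Indeed, a null vector
has $\delta M_1=0$ and $\delta z-q\,\delta(Sz)=(Sz-R)\,\delta q$. The normal
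component of this relation, together with (c), forces $\delta z=0$, and then
$\delta q=0$. The implicit function theorem provides a smooth solution
$z_\eps(R)$, $q_\eps(R)$, also for $R$ slightly below $r$. By Eq.~(\ref{q}),
$q_\eps$ has a simple zero $R_h=r+O(\eps)$, and
\begin{equation}
q_\eps=\frac{(R-R_h)(R+r)}{(w+d)^{2}}\,[1+O(\eps)].  \label{qeps}
\end{equation}
At $R=R_h$, Eqs.~(\ref{circuiteps}) reduce to $m_\eps(R)=0$, which is the
homoclinic condition. In the original variables we have obtained the following.

\medskip\noindent\textbf{Result 2.} \emph{Let $1/2<\gamma<1$ and let $r$ be the
root of Eq.~(\ref{root1}). For all small $\eta$ there is a pump}
\begin{equation}
\PP_h=\frac{r}{\eta}+O(1)  \label{Ph}
\end{equation}
\emph{at which the trivial state has a symmetric pair of homoclinic orbits.
Each carries one spike, of peak intensity
$|Y|^{2}\simeq4\gamma(2+\sqrt{r^{2}+4})/\eta^{2}$. For $\gamma$ in the range
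(\ref{range}), any large enough $n$ and all small $\eta$, a pair of homoclinic
orbits with $n$ spikes exists at $\eta\PP=r+o(1)$, where $r$ now corresponds to
a regular root of Eq.~(\ref{rootn}).}

\section{Chaotic dynamics beyond the homoclinic bifurcations}

For $n=1$ take $R>R_h$, and put $z_*=z_\eps$, $q=q_\eps$,
$\hat z_*=S_\eps(z_*)$ and $m=m_\eps$. Here $q$ may be arbitrarily small. For
$n>1$ keep $R$ away from $r$, take $z_*$ and $q$ from Eqs.~(\ref{circuit}), and
put $\hat z_*=S^{n}z_*$ and $m=aM_n$. In both cases $m(z_*)=0$,
$z_*-R=q(\hat z_*-R)$, $0<q\le q_1$ and $|\mu|\le\mu_1$, with constants
$q_1,\mu_1<1$.

Let $h=\hat z_*-R$, and let $Dm$ be the differential of $m$ at $z_*$. By (c),
$A=Dm[h]$ is bounded away from zero. On the exit section $u=\rho$ we use $v$
and the coordinates
\begin{equation}
\xi=\frac{Dm[z-z_*]}{qA},\qquad \nu=-\frac{|h|}{q}\,\im\frac{z-z_*}{h},
\end{equation}
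so that $q\nu$ is the displacement normal to the segment. Consider the box
\begin{equation}
\mathcal{B}=\{\,|\xi|\le\alpha,\ |\nu|\le\alpha,\ |v|\le\eps^{2}q\,\}.
\end{equation}
We choose first $\alpha$ small and then $\eps$ small. The constants in the $O$
terms do not depend on $\alpha$, $\eps$ or $R$. On $\mathcal{B}$ we have
$z-z_*=O(q\alpha)$. Taylor expansion of Eq.~(\ref{global1}), or of
Eq.~(\ref{global}) if $n>1$, gives
\begin{align}
&U=\eps qA\left[\xi+O(\alpha^{2})+o(1)\right],\qquad
\hat z-\hat z_*=O(\alpha)+o(1),  \label{U}\\
&-|h|\im\frac{\hat z-\hat z_*}{h}=\mu\nu+O(|\xi|+\alpha^{2})+o(1),
\end{align}
where the last line uses the definition of $\mu$ in (c).

If $U\neq0$ the orbit comes back to an exit section. When $U<0$ we reflect it
by $y\to-y$, and so obtain a return map to $u=\rho$. By Eqs.~(\ref{time}) and
(\ref{U}), $\bar t\to\infty$ uniformly on $\mathcal{B}$. With
$Q=e^{-\eps\bar t}/q$, Eq.~(\ref{local}) then reads
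$(\tilde z-z_*)/q=(Q-1)h+Q\,[\hat z-\hat z_*+o(1)]$. The return map is
therefore
\begin{align}
\tilde\xi&=Q\,[1+O(\alpha)+o(1)]-1,  \label{xi}\\
\tilde\nu&=Q\left[\mu\nu+O(|\xi|+\alpha^{2})+o(1)\right],\qquad
|\tilde v|\le\rho e^{-\lambda_0\bar t}.  \label{nu}
\end{align}
As $U\to0$ we have $Q\to0$, and the image tends to $(-1,0,0)$. For $s=\pm1$,
let $\mathcal{F}_s$ be the return map where $sU/A>0$, and the constant
$(-1,0,0)$, with $Q=0$, elsewhere. Each $\mathcal{F}_s$ is continuous on
$\mathcal{B}$.

These maps stretch the box across itself. On the face $s\xi=-\alpha$,
Eq.~(\ref{U}) gives $sU/A<0$, so that $\tilde\xi=-1$. On the face
$s\xi=\alpha$ it gives $sU/A\ge\eps q\alpha/2$, and Eq.~(\ref{time}) implies
\begin{equation}
Q\ge\left(\frac{\eps\alpha|A|}{2\rho}\right)^{\eps/\lambda_0}
q^{\,\eps/\lambda_0-1}\ge\frac{1+o(1)}{q_1}.
\end{equation}
Since $q_1<1$, Eq.~(\ref{xi}) shows that, for small $\alpha$,
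\begin{equation}
\tilde\xi>\alpha\ \ \text{if}\ \ s\xi=\alpha,\qquad
\tilde\xi<-\alpha\ \ \text{if}\ \ s\xi=-\alpha .  \label{faces}
\end{equation}

Now fix any sequence of signs $s_k$, $k\in\mathbb{Z}$. Given points
$p_k=(\xi_k,\nu_k,v_k)$ in $\mathcal{B}$, write
$\mathcal{F}_{s_k}(p_k)=(\tilde\xi_k,\tilde\nu_k,\tilde v_k)$, and define a new
sequence by
\begin{equation}
p_k\mapsto\Pi\left(\xi_k-s_k(\tilde\xi_k-\xi_{k+1}),\
\tilde\nu_{k-1},\ \tilde v_{k-1}\right),  \label{fixed}
\end{equation}
where $\Pi$ replaces each coordinate by the nearest value allowed in
$\mathcal{B}$. This is a continuous map of the compact convex set
$\mathcal{B}^{\mathbb{Z}}$, with the product topology, into itself. By the
Schauder--Tychonoff theorem it has a fixed point. If $s_k$ is periodic,
Brouwer's theorem gives a fixed point with the same period.

Every fixed point is a true orbit. By Eq.~(\ref{faces}), the map (\ref{fixed})
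would move a coordinate $\xi_k=\pm\alpha$ off its face. Hence
$|\xi_k|<\alpha$, the truncation does not act on it, and
$\tilde\xi_k=\xi_{k+1}$. Equation (\ref{xi}) now gives
\begin{equation}
Q_k=1+O(\alpha)+o(1).  \label{Q}
\end{equation}
In particular $Q_k\neq0$, so $s_kU_k/A>0$ and $\mathcal{F}_{s_k}(p_k)$ is the
actual return of $p_k$. Moreover $e^{-\eps\bar t}=Q_kq\le q^{1/2}$ for small
$\alpha$, and therefore
\begin{equation}
|U_k|,\ |\tilde v_k|\le\rho\,q^{\lambda_0/(2\eps)}
\le\rho\,q\,q_1^{\lambda_0/(2\eps)-1}<\eps^{2}q .
\end{equation}
Equation (\ref{U}) then gives $\xi_k=O(\alpha^{2})+o(1)$, and Eq.~(\ref{nu})
gives $|\tilde\nu_k|\le\mu_1\alpha+O(\alpha^{2})+o(1)<\alpha$. The truncation
does not act on any coordinate, and $p_{k+1}=\mathcal{F}_{s_k}(p_k)$.

It remains to undo the reflections. If the $k$th departure takes place at
$u=\sigma_k\rho$, then $\sigma_{k+1}=\sigma_k\sgn U_k$. Any sequence $\sigma_k$
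is thus obtained by choosing $s_k=\sigma_k\sigma_{k+1}\sgn A$. In the time
$\tau$, a group of $n$ spikes lasts $O(\eps|\ln\eps|)$, and by Eq.~(\ref{Q})
the pause that follows lasts $\eps\bar t=-\ln q+O(\alpha)+o(1)$. Since $\alpha$
is arbitrary, it may be sent to zero slowly with $\eps$.

Finally, the fixed points for all sign sequences form a compact set, invariant
under the shift of $k$. Their departure points form a compact invariant set of
the return map, which the signs $\sigma_k$ map continuously onto the full shift
on two symbols. Topological entropy cannot increase under such a map. Together
with Eq.~(\ref{qeps}), this proves our main result.

\medskip\noindent\textbf{Result 3.} \emph{Let $1/2<\gamma<1$, let $r$ be the
root of Eq.~(\ref{root1}), and fix any $R_1>r$. For all small $\eta$ and every
pump $\PP_h<\PP\le R_1/\eta$, the following holds. For each sequence
$\sigma_k=\pm1$, $k\in\mathbb{Z}$, Eqs.~(\ref{model}) have a bounded solution
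made of separate spikes. In the $k$th spike, $\eta Y$ is close to $\sigma_k$
times one fixed profile of the family (\ref{spike}). Periodic sequences are
realized by periodic solutions. The intervals between spikes are}
\begin{equation}
T_k=\ln\frac{(w+d)^{2}}{\eta\,(\PP-\PP_h)(\eta\PP+r)}+o(1),\qquad
w=\sqrt{\eta^{2}\PP^{2}-\ell^{2}},  \label{law}
\end{equation}
\emph{uniformly in $k$, $\PP$ and the sequence, with
$\ell=r^{2}/\sqrt{r^{2}+4}$ and $d=2r/\sqrt{r^{2}+4}$. These solutions lie in a
compact invariant set on which the return map has topological entropy at least
$\ln2$.}

\emph{For $\gamma$ in the range (\ref{range}) and any large enough $n$, the
same holds with bursts of $n$ spikes in place of single spikes. In this case
$r$, $\ell$ and $d$ are given by a regular root of Eq.~(\ref{rootn}) and by
Eq.~(\ref{ld}), $\eta\PP$ lies in any fixed compact subset of $(r,\infty)$, and
$\PP_h$ is replaced by $r/\eta$ in Eq.~(\ref{law}).}
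\medskip

At fixed $\eta$ the firing rate of the chaotic spike trains thus goes to zero
as $\PP$ decreases to $\PP_h$, with $T_k=-\ln(\PP-\PP_h)+O(1)$. This differs
from the law found in Refs.~\cite{SM05,SM06}, whose slope is the inverse of the
unstable eigenvalue. Here that eigenvalue, $\gamma(\PP-1)$, is large, and the
slope is set instead by the relaxation time of the circuit, which is the unit
of $\tau$.

\section{Conclusion}

The saddle--loop bifurcation of the magnetoacoustic resonator, previously
observed in simulations, has been proved to occur for every ratio of the
losses, and its position near the point (\ref{BT}) has been calculated. For
weak magnetic nonlinearity, large homoclinic loops of the trivial state have
been located explicitly. Beyond them a constant pump supports trains of spikes
or bursts that are almost regular in height and timing, but whose acoustic
phase jumps by $\pi$ in an arbitrary order.

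The results have definite limits. Result 1 is local, and does not include the
particular loop computed in Ref.~\cite{SM05} at $\eta=0.7$. The proof of chaos
covers the range (\ref{range}), which does not contain the value $\gamma=0.1$
used there, and it gives no numerical bound on how small $\eta$ must be. The
chaotic set has not been shown to attract. Because of the strong stretching we
expect it to be of saddle type, and to appear in transients and basin
boundaries. Lastly, all statements concern Eqs.~(\ref{model}) as published.
Whether these equations describe a given material at amplitudes of order
$1/\eta$ is a separate question.

\end{document}
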